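\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Variances of finite system Lyapunov exponents]
{A short proof of the variance formulas for finite system Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester gave the large $N$ variances of the Lyapunov exponents of a product of
$N$ Gaussian or truncated unitary random matrices with real, complex or real
quaternion entries. We prove these formulas, with error terms, by appending one
Gaussian factor to the product. Each Gram--Schmidt length of the longer product
is at least the corresponding singular value of the original one, times the
modulus of a Gaussian scalar. The determinant then supplies the opposite bound.
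This replaces the estimates on exterior powers and minors of Haar matrices used
in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}
Consider a product
\begin{equation}\label{P}
P_N = A_N A_{N-1} \cdots A_1
\end{equation}
of independent random matrices with real $(\beta=1)$, complex $(\beta=2)$ or real
quaternion $(\beta=4)$ entries, where $A_1$ has $d$ columns. In terms of the
singular values $s_1 \ge \cdots \ge s_d$, the finite $N$ Lyapunov exponents and
their variances are
\begin{equation}\label{mu}
\mu_i = \frac1N \log s_i(P_N), \qquad \sigma_i^2 = \Var \mu_i
\qquad (i=1,\dots,d).
\end{equation}
For identically distributed square factors with a logarithmic moment, the
$\mu_i$ converge almost surely as $N \to \infty$ \cite{Os68}. The variances
measure how far a finite product is from this limit.

When the factors are $d \times d$ standard Gaussian matrices, and $\Psi$ is the
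digamma function, one has
\begin{equation}\label{main}
\mu_i \to \frac12 \log \frac2\beta + \frac12 \Psi\big(\beta(d-i+1)/2\big), \qquad
\sigma_i^2 \sim \frac1{4N} \Psi'\big(\beta(d-i+1)/2\big).
\end{equation}
The limits are due to \cite{Ne86,Fo13,Ka14}. The variances were found in
\cite{ABK14} for $\beta=2$, and put forward in \cite{Ip15} for rectangular
factors and all three values of $\beta$. Forrester \cite{Fo15} derived them from
the volume spanned by the images of $k$ fixed vectors. He obtained in the same
way the analogous formulas for inverse Gaussian and truncated unitary factors,
and for $\sigma_1^2$ when the Gaussian factors have a general covariance.

Two steps in \cite{Fo15} are heuristic. The volume is identified at finite $N$
with $s_1 \cdots s_k$, and the covariances of distinct exponents are neglected.
For real or complex entries, rigorous treatments of the fluctuations are given
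by Voit \cite{Vo12}, Reddy \cite{Re19}, Hanin and Paouris \cite{HP21} and Dong
\cite{Do25}. All four control $s_1 \cdots s_k$ for every $k$, through
$k \times k$ minors or exterior powers.

Our purpose is to show that these intermediate volumes are not needed. In Section
\ref{S2.2} we bound each $s_i$ separately, on one side only, using a single
Gaussian scalar. The bounds on the other side follow because the product of all
$d$ singular values is known exactly. The only other input is the Gram--Schmidt
calculation recalled in Section \ref{S2.1}. We deduce (\ref{main}) and its
rectangular and inverse versions in Section \ref{S2.3}, and treat a general
covariance in Section \ref{S2.4}. Section \ref{S3} gives the formulas for
truncated unitary matrices, without the restriction on the block size made in
\cite{Fo15}. The argument is compared with the earlier ones in Section \ref{S4}.

\section{Variances for Gaussian ensembles}
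\subsection{Known results}\label{S2.1}
The three values of $\beta$ are treated together. Scalars act on column vectors
from the right, ``unitary'' means $U^\dagger U = \mathbb I$, and a quaternion
matrix with $d$ columns has $d$ singular values. The entries of a standard
Gaussian matrix are independent, each having $\beta$ independent real components
of mean $0$ and variance $1/\beta$. Its law is unchanged by unitary
multiplication on either side. We write $\langle Y \rangle$ for the mean of $Y$
and $\|Y\|_2 = \langle Y^2 \rangle^{1/2}$.

The Gram--Schmidt procedure factorises an $m \times d$ matrix $B$ of rank $d$
uniquely as $B = QR$, with $Q^\dagger Q = \mathbb I_d$ and $R$ upper triangular
with positive diagonal. The entry $r_i(B) := R_{ii}$ is the distance from the
$i$th column of $B$ to the span of the preceding columns. Put
$\ell_i(B) = \log r_i(B)$ and $\ell = (\ell_1,\dots,\ell_d)$. Then, whenever $AB$
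has rank $d$,
\begin{equation}\label{add}
\ell(AB) = \ell(AQ) + \ell(B),
\end{equation}
because $AQ = Q'R'$ gives $AB = Q'(R'R)$. Also
\begin{equation}\label{det}
\sum_{i=1}^d \ell_i(B) = \sum_{i=1}^d \log s_i(B).
\end{equation}
Indeed $B$, as a real linear map, multiplies $\beta d$-dimensional volume by a
factor which the Gram--Schmidt and singular value decompositions evaluate as
$\prod_i r_i^\beta$ and $\prod_i s_i^\beta$ respectively.

Let $G$ be an $m \times d$ standard Gaussian matrix, $m \ge d$. Given the first
$i-1$ columns, $r_i(G)$ is the length of a standard Gaussian vector in a space of
dimension $m-i+1$. So $\beta r_i(G)^2/2$ is a gamma variable of shape
$a = \beta(m-i+1)/2$, independent of those columns \cite{Ba33}. Its $t$th moment
is $\Gamma(a+t)/\Gamma(a)$, so its logarithm has mean $\Psi(a)$ and variance
$\Psi'(a)$. Hence the $\ell_i(G)$ are independent, with
\begin{equation}\label{gam}
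\langle \ell_i(G) \rangle = \frac12 \log \frac2\beta
 + \frac12 \Psi\big(\beta(m-i+1)/2\big), \qquad
\Var \ell_i(G) = \frac14 \Psi'\big(\beta(m-i+1)/2\big).
\end{equation}

We call a random matrix $A$ with $m \ge d$ columns \emph{isotropic} if $AQ$ has
the same law for all $m \times d$ matrices $Q$ with $Q^\dagger Q = \mathbb I_d$.
This is then the law of the matrix $\hat A$ formed by the first $d$ columns of
$A$. Any law invariant under unitary multiplication on the right is isotropic.

\subsection{Singular values and Gram--Schmidt lengths}\label{S2.2}
Isotropy and (\ref{add}) make $\ell$ of a product a sum of independent terms, as
has been known since \cite{CN84,Ne86}. The difficulty is to pass from $\ell$ to
the singular values, and this is done by the following lemma.

\begin{lemma}\label{L}
Let $B$ be a fixed $m \times d$ matrix of rank $d$, and $G$ a $d \times d$
standard Gaussian matrix. There is a constant $C$, depending only on $d$ and
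$\beta$, such that
\[
\| \ell_i(BG) - \log s_i(B) \|_2 \le C \qquad (i=1,\dots,d).
\]
\end{lemma}

\begin{proof}
Put $\Delta_i = \ell_i(BG) - \log s_i(B)$ and $\Delta_i^- = \max(-\Delta_i,0)$,
and let $g_1,\dots,g_d$ be the columns of $G$. Condition on $g_1,\dots,g_{i-1}$.
The span of the first $i$ left singular vectors of $B$ has dimension $i$, so it
contains a unit vector $u$ orthogonal to $Bg_1,\dots,Bg_{i-1}$. Since
$|B^\dagger u| \ge s_i(B)$,
\begin{equation}\label{key}
r_i(BG) \ge |u^\dagger B g_i| = |B^\dagger u|\,|\zeta| \ge s_i(B)\,|\zeta|,
\end{equation}
where $\zeta = u^\dagger B g_i / |B^\dagger u|$ is a standard Gaussian scalar.
Thus $\|\Delta_i^-\|_2 \le c := \| \log |\zeta| \|_2$, which is finite by
(\ref{gam}) with $m=d=1$.

Now write $G = QR$. As $Q$ is unitary, $BQ$ has the singular values of $B$, so
(\ref{add}) and (\ref{det}) give $\sum_j \Delta_j = \sum_j \ell_j(G) =: L$.
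Therefore
\[
-\Delta_i^- \le \Delta_i = L - \sum_{j \ne i} \Delta_j
 \le |L| + \sum_{j \ne i} \Delta_j^- ,
\]
and we may take $C = \|L\|_2 + dc$.
\end{proof}

\begin{theorem}\label{T}
Let $A_1,A_2,\dots$ be independent isotropic matrices, with $A_j$ of size
$d_j \times d_{j-1}$ and $d_j \ge d_0 = d$. Suppose that each $\hat A_j$ has rank
$d$ almost surely, and that $\Var \ell_i(\hat A_j) \le v < \infty$ for all $i,j$.
Then
\begin{align}
\langle \mu_i \rangle
 &= \frac1N \sum_{j=1}^N \langle \ell_i(\hat A_j) \rangle + O(N^{-1}),
 \label{T1}\\
\Cov(\mu_i,\mu_k)
 &= \frac1{N^2} \sum_{j=1}^N \Cov\big(\ell_i(\hat A_j),\ell_k(\hat A_j)\big)
 + O(N^{-3/2}), \label{T2}
\end{align}
with constants depending only on $d,\beta,v$, and
$\mu_i - \langle \mu_i \rangle \to 0$ almost surely. If the $\hat A_j$ have only
finitely many different laws, each occurring with a limiting frequency, then
$\sqrt N(\mu_i - \langle \mu_i \rangle)_{i=1}^d$ converges in law to the centred
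Gaussian vector with covariance $\lim N \Cov(\mu_i,\mu_k)$.
\end{theorem}

\begin{proof}
Take a $d \times d$ standard Gaussian matrix $G$ independent of the $A_j$. With
$P_0 = \mathbb I_d$, factorise $P_j G = Q_j R_j$ and put
$X_j = \ell(A_j Q_{j-1})$. Given $G,A_1,\dots,A_{j-1}$, the matrix $A_j Q_{j-1}$
has the law of $\hat A_j$. By induction each $P_jG$ has rank $d$ almost surely,
and the $X_j$ are independent, with the laws of the $\ell(\hat A_j)$. By
(\ref{add}), $\ell(P_N G) = \ell(G) + X_1 + \cdots + X_N$. Applying Lemma \ref{L}
with $B = P_N$, conditionally on $P_N$, we obtain
\begin{equation}\label{walk}
N \mu_i = \sum_{j=1}^N X_{j,i} + \varepsilon_{N,i}, \qquad
\|\varepsilon_{N,i}\|_2 \le K := C + \max_k \|\ell_k(G)\|_2 .
\end{equation}

Taking means gives (\ref{T1}). The sum in (\ref{walk}) has variance at most $Nv$,
so by the Cauchy--Schwarz inequality the error in (\ref{T2}) is at most
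$(2K\sqrt{Nv} + K^2)/N^2$. Since
$\sum_N \langle (\varepsilon_{N,i}/N)^2 \rangle < \infty$, we have
$\varepsilon_{N,i}/N \to 0$ almost surely, and Kolmogorov's strong law gives the
almost sure statement. Finally $\varepsilon_{N,i}/\sqrt N \to 0$ in mean square,
so the last statement is the classical central limit theorem, applied to the
$X_j$ of each law in turn.
\end{proof}

\subsection{Standard Gaussian matrices and their inverses}\label{S2.3}
We can now read off the main formula of \cite{Fo15}, allowing rectangular
factors.

\begin{prop}\label{PG}
Let $A_j$ be a standard Gaussian matrix of size
$(d+\nu_j) \times (d+\nu_{j-1})$, where $\nu_0 = 0$ and the $\nu_j \ge 0$ are
otherwise arbitrary. Then
\begin{align*}
\langle \mu_i \rangle &= \frac12 \log \frac2\beta
 + \frac1{2N} \sum_{j=1}^N \Psi\big(\beta(d+\nu_j-i+1)/2\big) + O(N^{-1}), \\
\sigma_i^2 &= \frac1{4N^2} \sum_{j=1}^N \Psi'\big(\beta(d+\nu_j-i+1)/2\big)
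 + O(N^{-3/2}),
\end{align*}
and $\Cov(\mu_i,\mu_k) = O(N^{-3/2})$ for $i \ne k$.
\end{prop}

\begin{proof}
The matrix $\hat A_j$ is standard Gaussian of size $(d+\nu_j) \times d$.
Substitute (\ref{gam}) in Theorem \ref{T}, with $v = \Psi'(1/2)/4$.
\end{proof}

Taking all $\nu_j = 0$ proves (\ref{main}). If the $\nu_j$ take finitely many
values in limiting proportions, Theorem \ref{T} also shows that the exponents are
asymptotically independent Gaussians.

\begin{prop}\label{PI}
Let the factors be $d \times d$. Suppose that $\alpha_+ N$ of them are standard
Gaussian and the other $\alpha_- N$ are inverses of standard Gaussian matrices,
in any prescribed order. Then
\begin{align*}
\langle \mu_i \rangle &= \frac{\alpha_+ - \alpha_-}2 \log \frac2\beta
 + \frac{\alpha_+}2 \Psi\big(\beta(d-i+1)/2\big)
 - \frac{\alpha_-}2 \Psi(\beta i/2) + O(N^{-1}), \\
\sigma_i^2 &= \frac1{4N} \Big( \alpha_+ \Psi'\big(\beta(d-i+1)/2\big)
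 + \alpha_- \Psi'(\beta i/2) \Big) + O(N^{-3/2}),
\end{align*}
and $\Cov(\mu_i,\mu_k) = O(N^{-3/2})$ for $i \ne k$.
\end{prop}

\begin{proof}
The matrix $G^{-1}$ is isotropic, since $G^{-1}U = (U^\dagger G)^{-1}$ for
unitary $U$. Orthogonalising the rows of $G$ from the last upwards gives $G = RQ$
with $Q$ unitary, $R$ upper triangular and $R_{ii} = r_{d+1-i}(\tilde G)$. Here
$\tilde G$ is $G^\dagger$ with its columns in reverse order, and so is standard
Gaussian. From $G^{-1} = Q^\dagger R^{-1}$ we get
$\ell_i(G^{-1}) = -\ell_{d+1-i}(\tilde G)$ for all $i$. Now use (\ref{gam}) and
Theorem \ref{T}.
\end{proof}

\subsection{The largest exponent for a general covariance}\label{S2.4}
Let $A_j = \Sigma^{1/2} G_j$, where the $G_j$ are $d \times d$ standard Gaussian
matrices and $\Sigma$ is fixed and positive definite. Denote the eigenvalues of
$\Sigma^{-1}$ by $y_1,\dots,y_d$, and define
\[
F(x) = \prod_{l=1}^d \Big( 1 + \frac{x}{y_l} \Big)^{-\beta/2}, \qquad
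J_p = \frac1{2\pi i} \int_{\mathcal C} (\log z)^p F(-z)\, \frac{dz}{z},
\]
with principal branches. The contour $\mathcal C$ comes from $+\infty$ above the
real axis, crosses it between $0$ and $\min_l y_l$, and returns to $+\infty$
below. When $\beta d/2$ is an integer there is no cut beyond $\max_l y_l$, and
$\mathcal C$ may be closed there.

\begin{prop}\label{PS}
With $\gamma$ denoting Euler's constant,
\[
\langle \mu_1 \rangle = \frac12 \Big( \log \frac2\beta - \gamma + J_1 \Big)
 + O(N^{-1}), \qquad
\sigma_1^2 = \frac1{4N} \Big( \frac{\pi^2}6 - J_2 - J_1^2 \Big) + O(N^{-3/2}).
\]
\end{prop}

\begin{proof}
The $A_j$ are isotropic. As $\Sigma^{1/2}$ changes distances by a bounded factor,
$\ell(A_j) - \ell(G_j)$ is bounded, and Theorem \ref{T} applies. We have
$2\ell_1(A_j) = \log(2/\beta) + \log W$, where
$W = (\beta/2) g^\dagger \Sigma g$ and $g$ is the first column of $G_j$. It
remains to find the mean and variance of $\log W$.

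Diagonalising $\Sigma$ shows that $W = \sum_l \xi_l / y_l$ with the $\xi_l$
independent gamma variables of shape $\beta/2$, so
$\langle e^{-xW} \rangle = F(x)$. For $0 < t < 1/2$ the function $z^{t-1}F(-z)$
is integrable at $0$ and is $O(|z|^{t-3/2})$ at infinity. We can therefore fold
$\mathcal C$ onto the two sides of the negative axis, which gives
\begin{equation}\label{M}
M(t) := -\frac1{2\pi i} \int_{\mathcal C} z^{t-1} F(-z)\, dz
 = \frac{\sin \pi t}{\pi} \int_0^\infty x^{t-1} F(x)\, dx
 = \frac{\langle W^{-t} \rangle}{\Gamma(1-t)} .
\end{equation}
The last step uses $\int_0^\infty x^{t-1} e^{-xW} dx = \Gamma(t) W^{-t}$ and the
reflection formula. The first and last expressions are analytic for $|t| < 1/2$,
so $M(t) = 1 - J_1 t - J_2 t^2/2 + O(t^3)$. Since
$\log \Gamma(1-t) = \gamma t + \pi^2 t^2/12 + O(t^3)$, it follows that
\[
\log \langle W^{-t} \rangle = (\gamma - J_1)\, t
 + \Big( \frac{\pi^2}6 - J_2 - J_1^2 \Big) \frac{t^2}2 + O(t^3).
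\]
The coefficients of $-t$ and $t^2/2$ are the required mean and variance.
\end{proof}

The other forms of this result given in \cite{Fo15} follow at once. For
$\beta = 2$ and distinct $y_l$, the residue theorem gives
\[
-J_p = \sum_{j=1}^d \frac{(\log y_j)^p}{\prod_{l \ne j} (1 - y_j/y_l)} .
\]
For any $\beta$, let $\chi$ be the indicator function of $(0,1)$. Write the real
integral in (\ref{M}) as $1/t - \int_0^\infty x^{t-1}(\chi(x) - F(x))\,dx$ and
expand in $t$, to obtain
\[
J_1 = \int_0^\infty \big(\chi(x) - F(x)\big) \frac{dx}{x}, \qquad
J_2 = \frac{\pi^2}3
 + 2 \int_0^\infty \big(\chi(x) - F(x)\big) \frac{\log x}{x}\, dx .
\]
The first of these recovers Kargin's formula \cite{Ka14} for the limit of
$\mu_1$. It is printed in \cite{Fo15} with the opposite sign for $J_1$, which has
no effect on the variance.

\section{Products of truncated unitary matrices}\label{S3}
\subsection{Isotropy}
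Let $Z$ be a Haar distributed unitary matrix of size $d+n$, where $n \ge 0$. Let
$T$ consist of its first $d$ rows, and let $A$ be its top left $d \times d$
block. Right invariance of Haar measure shows that $T$ is isotropic, with
$\hat T = A$. For a $d \times d$ unitary matrix $U$ we have
$AU = T \big[ \begin{smallmatrix} U \\ 0 \end{smallmatrix} \big]$, so $A$ is
isotropic too.

\subsection{Means and variances}
No density for $A$ is required. We use instead the fact that a Gaussian matrix is
the product of a truncated unitary matrix and an independent triangular one,
which appears in this context in \cite{Re19}.

\begin{prop}\label{PU}
Let the $A_j$ be independent copies of $A$. For every $n \ge 0$,
\begin{align*}
\langle \mu_i \rangle &= \frac12 \Big( \Psi\big(\beta(d-i+1)/2\big)
 - \Psi\big(\beta(n+d-i+1)/2\big) \Big) + O(N^{-1}), \\
\sigma_i^2 &= \frac1{4N} \Big( \Psi'\big(\beta(d-i+1)/2\big)
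 - \Psi'\big(\beta(n+d-i+1)/2\big) \Big) + O(N^{-3/2}),
\end{align*}
and $\Cov(\mu_i,\mu_k) = O(N^{-3/2})$ for $i \ne k$. Almost surely, $\mu_i$
converges to the leading term of its mean.
\end{prop}

\begin{proof}
Let $G = QR$ be a $(d+n) \times d$ standard Gaussian matrix independent of $T$.
Since $T$ has orthonormal rows, $TG$ is a $d \times d$ standard Gaussian matrix.
Since $T$ is isotropic, $TQ$ has the law of $A$ and is independent of $G$. Thus
$A$ is invertible almost surely, and in the identity
\[
\ell(TG) = \ell(TQ) + \ell(G)
\]
the two terms on the right are independent. Hence $\ell(A)$ is square integrable,
and its mean and covariance matrix are those of $\ell(TG)$ minus those of
$\ell(G)$. These are given by (\ref{gam}) with $m = d$ and $m = d+n$, and both
covariance matrices are diagonal. Now apply Theorem \ref{T}.
\end{proof}

The derivation in \cite{Fo15} assumes $n \ge d$. It is noticed there that the
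answer looks like that for a mixture of square and rectangular Gaussian factors
in proportions $1$ and $-1$. The subtraction in the proof accounts for this.

\section{Discussion}\label{S4}
\subsection{Comparison with earlier proofs}
The independent increments in Theorem \ref{T}, and their laws, are standard. The
proofs differ in how they reach the singular values.

Reddy \cite{Re19} starts from the distinctness of the limiting exponents, taken
from the general theory of random matrix products, and sums the errors in a
recursion for principal minors. Voit \cite{Vo12} expands each principal minor of
$U^\dagger B^\dagger B U$, with $U$ Haar distributed, as a polynomial in the
$s_i(B)^2$. He bounds it above and below, and then proves that the determinant of
a block of $U$ has a negative moment. For $\beta = 1,2$ this yields in substance
the conclusion of Lemma \ref{L}, so what we contribute is the proof. Hanin and
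Paouris \cite{HP21}, followed by Dong \cite{Do25}, use exterior powers and a
small ball estimate for volumes of random projections. Their results also allow
$d$ to grow with $N$, which we have not pursued.

For fixed $d$, the approach of \cite{Vo12,HP21,Do25} can be reduced to the
inequalities
\[
s_1(B) \cdots s_k(B)\, |\det V_k| \le r_1(BU) \cdots r_k(BU)
 \le s_1(B) \cdots s_k(B) \qquad (k=1,\dots,d),
\]
where $V_k$ is a $k \times k$ block of a Haar matrix. One must prove both
inequalities and then control the lower tail of $|\det V_k|$. In Lemma \ref{L}
these three steps give way to the single line (\ref{key}) and the identity
(\ref{det}). The only small quantity to be controlled is one Gaussian scalar. No
spectral gap, minor or Haar matrix enters, and quaternion entries need no
separate treatment. The Jacobians, Selberg integrals and unitary group integral
behind the evaluations in \cite{Fo15} are not needed either.

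The ingredients of (\ref{key}) are familiar in numerical linear algebra.
Estimating a norm by applying the matrix to a random vector goes back to Dixon
\cite{Di83}, and is used for the residual of a projection in \cite{HMT11}. The
use of a random right factor to make the unpivoted QR decomposition reveal
singular values is found in \cite{DDH07}.

\subsection{Covariances of distinct exponents}
The covariances neglected in \cite{Fo15} are of lower order in Propositions
\ref{PG}, \ref{PI} and \ref{PU}, but isotropy alone does not ensure this. Take
$d = 2$ and $A = \Sigma^{1/2} G$, and put
$\eta = \log(|\Sigma^{1/2} g_1| / |g_1|)$. By (\ref{add}) and (\ref{det}),
\[
\ell_1(A) = \ell_1(G) + \eta, \qquad
\ell_2(A) = \ell_2(G) - \eta - \tfrac12 \log (y_1 y_2).
\]
The variables $\ell_1(G)$, $\ell_2(G)$ and $\eta$ are independent, because $\eta$
depends only on the direction of $g_1$, and $\ell_2(G)$ is independent of $g_1$.
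So (\ref{T2}) gives $N \Cov(\mu_1,\mu_2) \to -\Var \eta$, which is negative
unless $\Sigma$ is a multiple of the identity. The formulas of \cite{Fo15} are
unaffected, since for general $\Sigma$ only $\sigma_1^2$ is computed there.

\end{document}
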